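\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\def \Z {\mathbb Z}
\def \N {\mathbb N}
\def \hh {\mathbf h}
\def \kk {\mathbf k}

\title{Short existence proofs for generalized Heffter arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mella and Traetta proved that an $m\times n$ nonzero sum generalized Heffter array (GHA) exists over any group, provided that the obvious necessary conditions hold and the prescribed absolute values include $m+n-1$ distinct noninvolutions.

In this paper, we prove their theorem by a short greedy argument in which only the last two cells need care. We also give short proofs of their two theorems on simple GHAs over cyclic groups, one from an explicit formula for the signs and the other from an Euler circuit. The last argument yields more than the original statement: it allows more general row and column weights, and it drops the restriction on the order of the omitted subgroup.
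\end{abstract}

\section{Introduction}
Heffter arrays go back to Archdeacon \cite{A}, who used them to embed complete graphs on surfaces. Their many variants are surveyed in \cite{PD}. In \cite{MT}, Mella and Traetta brought several of these variants under one definition and proved three existence theorems for the resulting arrays. Our aim is to simplify the proofs of all three. We begin with the definition.

Let $G$ be a group, written additively but possibly nonabelian. Fix a set $G^+$ consisting of one element from each set $\{g,-g\}$ with $g\neq0$. This element is the \emph{absolute value} of $g$. For the cyclic group we take $\Z_v^+=\{1,\ldots,\lfloor v/2\rfloor\}$. The set of involutions in $S\subseteq G^+$ is denoted by $I(S)$. The \emph{weight} of a row or column of a matrix is the number of its nonzero entries.

\begin{defn}[\cite{MT}]
Let $S\subseteq G^+$, $\lambda\in\N$, $\hh=(h_1,\ldots,h_m)$ and $\kk=(k_1,\ldots,k_n)$, where $1\le h_i\le n$ and $1\le k_j\le m$. An $m\times n$ matrix over $G$ is a \emph{generalized Heffter array} GHA$^\lambda_S(m,n;\hh,\kk)$ if
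\begin{enumerate}
\item the absolute values of its nonzero entries consist of $\lambda$ copies of $S\setminus I(S)$ and $\lambda/2$ copies of $I(S)$, and
\item row $i$ has weight $h_i$ and column $j$ has weight $k_j$, for all $i$ and $j$.
\end{enumerate}
The superscript is omitted when $\lambda=1$.
\end{defn}

Counting the entries of such an array shows that
\begin{equation}\label{nec1}
\lambda\text{ is even if }I(S)\ne\varnothing,\qquad
\lambda|S|-\tfrac{\lambda}{2}|I(S)|=\sum_{i=1}^m h_i=\sum_{j=1}^n k_j .
\end{equation}
Let $k'_1\ge\cdots\ge k'_n$ be the terms of $\kk$ in decreasing order. Counting the entries in the $t$ heaviest columns shows that
\begin{equation}\label{nec2}
\sum_{i=1}^m\min(h_i,t)\ \ge\ \sum_{j=1}^t k'_j\qquad\text{for } 1\le t\le n.
\end{equation}
We call \eqref{nec1} and \eqref{nec2} \emph{the necessary conditions}. As in \cite{MT}, the positions of the nonzero entries will come from the Gale--Ryser theorem.

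\begin{theorem}[\cite{G,R}]\label{GR}
If $\hh\in\N^m$ and $\kk\in\N^n$ have the same sum and satisfy \eqref{nec2}, then some $m\times n$ $\{0,1\}$-matrix has row weights $\hh$ and column weights $\kk$.
\end{theorem}

Suppose that the nonzero entries of each row and column of a GHA have been ordered. The array is \emph{zero sum} if all the resulting sequences sum to $0$, and \emph{nonzero sum} if none does. A sequence is \emph{simple} if its partial sums are distinct and all of them, except perhaps the last, are nonzero. The array is \emph{simple} if all its row and column sequences are. An \emph{NGHA} is a GHA whose rows are read cyclically from left to right and whose columns are read cyclically from top to bottom. In our NGHAs the reading always starts at the first nonzero entry.

In Section \ref{sec:group} we prove the main existence theorem of \cite{MT}.

\begin{theorem}[{\cite[Theorem 1.5]{MT}}]\label{main}
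Let $G$ be any group, and suppose that $S\subseteq G^+$ satisfies $|S\setminus I(S)|\ge m+n-1$. Then a nonzero sum NGHA$^\lambda_S(m,n;\hh,\kk)$ over $G$ exists if and only if \eqref{nec1} and \eqref{nec2} hold.
\end{theorem}

Earlier results, obtained by probabilistic and local methods \cite{CDF,CDFP}, concern constant weights with $\pm S$ the complement of a subgroup. The only proof of Theorem \ref{main} that we know is the original one. It reserves noninvolutions for the last cell of every row and column, defines a graph on these cells, and shows that this graph is a forest. It then treats separately the isolated vertices, a maximal path in each other component, and the vertices off these paths.

We keep three ideas from that proof: reserving noninvolutions, using their signs to avoid forbidden values, and choosing a final absolute value in advance. A related choice of signs in two cells of a column occurs in \cite[Section 3.2]{CDF}. Our observation is that, while two reserved elements remain, \emph{any} cell can be filled safely. The order of the cells therefore matters only for the last two, and the graph, its structure and its decomposition are not needed.

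In Section \ref{sec:cyclic} we turn to simple arrays. The first result there extends constructions of \cite{CDFP,MP}.

\begin{theorem}[{\cite[Theorem 1.7]{MT}}]\label{nonzero}
Let $S\subseteq[1,\lfloor\frac{v-1}{2}\rfloor]$ with $|S|=\sum h_i=\sum k_j$. A nonzero sum and simple NGHA$_S(m,n;\hh,\kk)$ over $\Z_v$ exists in each of the following cases:
\begin{enumerate}
\item $\hh=(h,\ldots,h)$ and $\kk=(k,\ldots,k)$;
\item $m$ and $n$ are even, \eqref{nec2} holds, and for some positive integers $a_i,b_j$,
\[
\hh=2(a_1,a_1,\ldots,a_{m/2},a_{m/2}),\qquad \kk=2(b_1,b_1,\ldots,b_{n/2},b_{n/2}).
\]
\end{enumerate}
\end{theorem}

The second result concerns zero sums. Here $(4\hh,4\hh)$ is the sequence $4\hh$ written twice.

\begin{theorem}\label{zero}
Let $v=(2d+1)u$, let $U$ be the subgroup of $\Z_v$ of order $u$, and put $S=\Z_v^+\setminus U$. For any $\hh\in\N^m$ and $\kk\in\N^n$, a zero sum and simple GHA$_S(2m,n;(4\hh,4\hh),4\kk)$ over $\Z_v$ exists if and only if its parameters satisfy the necessary conditions.
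\end{theorem}

This contains both parts of \cite[Theorem 1.8]{MT}. There it is further assumed that $u=1$ or $4\mid u$, and that $\hh$ and $\kk$ are either both constant or both made of pairs of equal terms.

No result of \cite{MT} is used in our proofs.

\section{Terminology and notation}
We write $\N=\{1,2,\ldots\}$ and $[a,b]=\{a,a+1,\ldots,b\}$. A \emph{line} of a matrix is a row or a column. The \emph{cells} of a $\{0,1\}$-matrix $A$ are the positions of its $1$'s. To \emph{fill} $A$ is to write a nonzero element in each cell, leaving $0$ in all other positions. During this process, a line is \emph{complete} once all its cells have been filled.

A \emph{run} of a sequence is the sum of one or more consecutive terms. A sequence whose runs are all nonzero is simple and has nonzero sum. To avoid confusion with absolute values in $\Z_v$, we call $|a|$ the \emph{size} of an integer $a$.

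Besides Theorem \ref{GR}, we use two textbook facts \cite{D}.
\begin{enumerate}
\item (Euler) A connected graph with even degrees has a closed walk, starting at any given vertex, that traverses each edge exactly once. This is used only for Theorem \ref{zero}.
\item (Hall) A bipartite graph has a matching covering one side if every set of $t$ vertices on that side has at least $t$ neighbours, for all $t$. This is used only for Corollary \ref{uniform}.
\end{enumerate}

\section{Nonzero sum GHAs over any group}\label{sec:group}
In this section, rows are summed from left to right and columns from top to bottom. An equation $a+g+b=0$ in a group has exactly one solution $g$. Hence a line with just one empty cell \emph{forbids} exactly one value for that cell, and every other value gives the line a nonzero sum.

\begin{proof}[Proof of Theorem \ref{main}]
Necessity was noted in the introduction. Assume \eqref{nec1} and \eqref{nec2}, and let $A$ be a $\{0,1\}$-matrix given by Theorem \ref{GR}. Let $T$ be the list made of $\lambda$ copies of $S\setminus I(S)$ and $\lambda/2$ copies of $I(S)$. By \eqref{nec1}, $T$ has as many terms as $A$ has cells. Filling $A$ with these terms, in any order and with any signs, gives a GHA with the required parameters. If every line has a single cell, this GHA is nonzero sum.

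Otherwise, choose two cells $x,y$ on a common line $L$, and let $L_x$ and $L_y$ be the other lines through $x$ and $y$. Add to $\{x,y\}$ one cell from each of the remaining $m+n-3$ lines. This gives a set $X$ of at most $m+n-1$ cells that meets every line. Set aside from $T$ a set $F$ of $|X|$ distinct noninvolutions. Since $F\subseteq G^+$, the $2|X|$ elements $\pm f$, for $f\in F$, are all different.
\begin{enumerate}
\item Fill the cells outside $X$ arbitrarily with the rest of $T$. No line is complete yet.
\item Fill the cells of $X\setminus\{x,y\}$ in any order, each with a value $\pm f$ that is not forbidden, where $f\in F$ has not been used. This is possible because at least four values are available and at most two are forbidden. All lines other than $L,L_x,L_y$ are now complete and have nonzero sum.
\item Two elements of $F$ remain. Call them $p$ and $q$, in such a way that the value forbidden by $L_y$ is neither $q$ nor $-q$. Fill $x$ with one of $\pm p$ not forbidden by $L_x$. Then fill $y$ with one of $\pm q$ not forbidden by $L$.
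\end{enumerate}
The last three lines now have nonzero sum as well.
\end{proof}

The rest of this section is a refinement, and is not needed elsewhere. Taking $X$ below to consist of the last cell of every line gives \cite[Theorem 5.3]{MT}.

\begin{theorem}\label{cover}
Let $A$ be a $\{0,1\}$-matrix with weights $\hh$ and $\kk$, and let $X$ be any set of cells meeting every line. If \eqref{nec1} holds and $|S\setminus I(S)|\ge|X|$, then $A$ can be filled to give a nonzero sum NGHA$^\lambda_S(m,n;\hh,\kk)$.
\end{theorem}
\begin{proof}
The proof above applies unless each line has exactly one cell in $X$ and there is a cell $z\notin X$. In that case, let $x$ and $y$ be the cells of $X$ in the row and in the column of $z$, respectively. Carry out steps 1 and 2, but leave $z$ empty. We are left with $p,q\in F$ and one further term $r$ of $T$. Only the four lines through $x$ and $y$ are incomplete. Name $p$ and $q$ so that the row of $y$ forbids neither $q$ nor $-q$.

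If the column of $x$ allows one of $\pm r$, write that value in $x$ and assign $p$ to $z$. Otherwise $r$ is an involution and is the value forbidden by this column, so both $p$ and $-p$ are allowed. In this case write $r$ in $z$ and assign $p$ to $x$. In either case, choose the sign of $p$ so that the row of $z$ has nonzero sum. Finally, fill $y$ with one of $\pm q$ not forbidden by its column.
\end{proof}

\begin{cor}\label{uniform}
If $\hh$ and $\kk$ are constant, then Theorem \ref{main} holds with $\max(m,n)$ in place of $m+n-1$.
\end{cor}
\begin{proof}
Let $A$ have row weight $h$ and column weight $k$. By symmetry, assume that $m\le n$, so that $h\ge k$. The cells of any $t$ rows meet at least $th/k\ge t$ columns. By Hall's theorem, there are $m$ cells in distinct rows and columns. Add a cell from each of the other $n-m$ columns and apply Theorem \ref{cover}.
\end{proof}

\section{Simple GHAs over $\Z_v$}\label{sec:cyclic}
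In this section, we construct integer matrices and reduce them modulo $v$. Simplicity always comes from the following fact, which is \cite[Lemma 4.1]{MT}; see also \cite{BMT}. We include its proof.

\begin{lemma}\label{zigzag}
If a sequence of integers has alternating signs and sizes $0<a_1<\cdots<a_\ell<v$, then all its runs are nonzero modulo $v$.
\end{lemma}
\begin{proof}
Up to sign, a run is $\sigma=a_j-a_{j-1}+\cdots\pm a_i$. Writing it as $(a_j-a_{j-1})+(a_{j-2}-a_{j-3})+\cdots$ gives $\sigma>0$. Writing it as $a_j-(a_{j-1}-a_{j-2})-\cdots$ gives $\sigma\le a_j<v$.
\end{proof}

\subsection{The nonzero sum case}
We follow \cite{MT} in reducing Theorem \ref{nonzero} to the existence of a \emph{near alternating sign matrix} (NASM), that is, a $\{0,\pm1\}$-matrix whose nonzero entries alternate along every line; see also \cite{BK}. For constant weights, we replace the block construction of \cite[Section 3]{MT} by one formula, based on the classical mechanical word $\lfloor\rho t\rfloor-\lfloor\rho(t-1)\rfloor$. The argument for the second case is that of \cite[Theorem 3.8]{MT}.

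\begin{proof}[Proof of Theorem \ref{nonzero}]
Suppose that we have a NASM with weights $\hh$ and $\kk$. Read its nonzero entries row by row, and multiply them by the elements of $S$ in increasing order. Along every line the signs alternate and the sizes increase, so Lemma \ref{zigzag} shows that we obtain the required NGHA. It remains to find the NASM.

In case 1 we have $mh=nk$. Put $\rho=h/n=k/m\le1$ and $\phi(t)=\lfloor\rho t\rfloor$, so that $\phi(t)-\phi(t-1)\in\{0,1\}$. Define
\[
c_{ij}=(-1)^{\phi(i+j)}\bigl(\phi(i+j)-\phi(i+j-1)\bigr).
\]
At the nonzero entries of row $i$, the exponent takes in turn the values $\phi(i)+1,\ldots,\phi(i+n)=\phi(i)+h$. At those of column $j$, it takes the values $\phi(j)+1,\ldots,\phi(j+m)=\phi(j)+k$. Thus $(c_{ij})$ is a NASM with the right weights.

In case 2, take \eqref{nec2} at $2t$ and divide by $4$. The result is \eqref{nec2} at $t$ for the sequences $(a_i)$ and $(b_j)$, which have equal sums. Theorem \ref{GR} gives a $\{0,1\}$-matrix with these weights. Replacing each of its entries $c$ by $\left(\begin{smallmatrix}c&-c\\-c&c\end{smallmatrix}\right)$ gives the NASM.
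\end{proof}

\subsection{The zero sum case}
As in \cite[Theorem 4.5]{MT}, we build the array in two halves from pairs of consecutive integers, and we order each line by moving one middle term to the end. The latter device comes from the balanced sequences of \cite{BMT}.

Our proof differs in two respects. First, we need no NASM, because an Euler circuit supplies the signs for any matrix with even weights. Labelling edges along an Euler circuit is a familiar technique for magic graphs; see, for instance, \cite{I}. Second, the lower half is obtained by reflecting the sizes in the upper half instead of translating them.

Given nonzero integers of distinct sizes, their \emph{sign word} is the sequence of their signs in order of increasing size. We write $\overline w$ for the reverse of a word $w$.

\begin{proof}[Proof of Theorem \ref{zero}]
Assume the necessary conditions. Dividing \eqref{nec2} by $2$, we see that Theorem \ref{GR} gives an $m\times n$ $\{0,1\}$-matrix $A$ with row weights $4\hh$ and column weights $2\kk$. It has $N=4\sum h_i$ cells, and $du=|S|=2N$.

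\paragraph{1. The sizes.}
Put $e=1$ if $d$ is even. Otherwise $u$ is even, and we put $e=2$. Let
\[
R=\{(2d+1)a+b\mid 0\le a<u/e,\ 1\le b\le ed\}=\{r_1<\cdots<r_{2N}\}.
\]
Among the integers in $[1,v-1]$ not divisible by $2d+1$, the set $R$ consists of those with remainder at most $d$ if $e=1$, and of those below $v/2$ if $e=2$. In either case $R$ contains exactly one of each pair $g,v-g$ of such integers, so its absolute values in $\Z_v$ cover $S$ exactly once. Since $R$ is a union of equally spaced intervals of the same even length, there is a constant $c$ such that
\[
r_{2t}=r_{2t-1}+1\qquad\text{and}\qquad r_t+r_{2N+1-t}=c\qquad(1\le t\le N).
\]

\paragraph{2. The upper half.}
Consider the bipartite graph whose vertices are the lines of $A$ and whose edges are its cells. All degrees are even. In each component take an Euler circuit starting at a column, and traverse these circuits one after another. This splits the cells into $N/2$ successive \emph{passages}, each entering a row through one cell and leaving it through another. Row $i$ has $2h_i$ passages. If the $t$-th passage of the whole traversal goes through row $i$, fill its entering and leaving cells, respectively, with
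\[
\begin{cases}
-r_{2t-1}\ \text{ and }\ r_{2t} & \text{if it is among the first $h_i$ passages through that row},\\
-r_{2t}\ \text{ and }\ r_{2t-1} & \text{otherwise}.
\end{cases}
\]
Call the resulting integer matrix $B$.

Row $i$ of $B$ has sum $h_i-h_i=0$. Its sign word is $w\overline w$, where $w=(-+)^{h_i}$. A column is alternately entered and left by its circuit, so the signs of its cells alternate in order of traversal. These cells belong to distinct passages, so this is also their order by size. Hence each column of $B$ has an alternating sign word, of even length. In particular, every line of $B$ has as many positive as negative entries.

\paragraph{3. The lower half.}
Form $B'$ by replacing each nonzero entry $\epsilon r$ of $B$, where $\epsilon=\pm1$ and $r\in R$, by $\epsilon(c-r)$. Let $H$ be the matrix with $B$ above $B'$. The sizes in $B'$ are $r_{N+1},\ldots,r_{2N}$, so $H$ reduces modulo $v$ to a GHA with the required parameters.

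Since the signs in each line of $B$ are balanced, the corresponding line of $B'$ has the opposite sum. Thus all lines of $H$ sum to $0$. Passing from $B$ to $B'$ also reverses each sign word, and every size in $B'$ exceeds every size in $B$. Therefore every line of $H$, whether a row or a column, has a sign word $w\overline w$ with $w$ alternating.

List such a line by increasing size, and move one of its two middle terms to the end. The terms before it now have alternating signs and increasing sizes. By Lemma \ref{zigzag}, their partial sums are distinct and nonzero modulo $v$. The final partial sum is $0$, so the line is simple.
\end{proof}

\begin{ex}
Take $d=8$ and $u=3$, a case outside \cite[Theorem 1.8]{MT}. Then $v=51$, $R=[1,8]\cup[18,25]\cup[35,42]$ and $c=43$. Let $A$ be the $3\times6$ matrix whose cells, listed along an Euler circuit, are
\[
\begin{gathered}
(1,1),(1,3),\quad(2,3),(2,5),\quad(3,5),(3,2),\\
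(1,2),(1,4),\quad(2,4),(2,6),\quad(3,6),(3,1).
\end{gathered}
\]
The construction gives
\[
H=\begin{array}{|r|r|r|r|r|r|}\hline
-1&-8&2&7&0&0\\\hline
0&0&-3&-19&4&18\\\hline
20&6&0&0&-5&-21\\\hline\hline
-42&-35&41&36&0&0\\\hline
0&0&-40&-24&39&25\\\hline
23&37&0&0&-38&-22\\\hline
\end{array}
\]
Its absolute values in $\Z_{51}$ form the set $[1,25]\setminus\{17\}$. The first column, for instance, is ordered as $(-1,20,-42,23)$ and has partial sums $-1,19,-23,0$.
\end{ex}

\section{Conclusions and further remarks}
The proof of Theorem \ref{main} uses only the fact that a line with one empty cell forbids one value. It therefore allows the positions of the nonzero entries, and an arbitrary ordering of the cells of each line, to be prescribed in advance. The value $0$ may also be replaced by a separate excluded sum for each line, as long as some line has two cells.

Theorem \ref{zero} asks that the row weights occur in equal pairs, because the lower half of the array cancels the column sums of the upper half. Our argument does not decide whether the theorem holds for all weights divisible by $4$ without this pairing.

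\end{document}
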